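\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\CS{{\mathbb{CS}}}
\def\E{{\mathcal{E}}}
\def\F{{\mathcal{F}}}
\def\D{{\mathcal{D}}}
\def\U{{\mathcal{U}}}
\def\B{{\mathbf{B}}}
\def\n{{\mathbf{n}}}
\def\tr{\operatorname{tr}}
\def\Reg{\operatorname{Reg}}
\def\re{\operatorname{Re}}

\begin{document}

\title[Tau function and convex co-compact 3-manifolds]
{Tau function and Chern-Simons invariant for convex co-compact hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McIntyre and Park expressed the Bergman tau function on the principal strata through the Chern-Simons invariant of a Schottky handlebody, a Polyakov integral, and Zograf's function $F$. We prove such a formula for every convex co-compact hyperbolic 3-manifold $M$ of infinite volume and every meromorphic 1-form on its conformal boundary. Zograf's product diverges in general. We show that its regularization vanishes to order $b_2(M)$, and that the leading coefficient, divided by a regulator, is holomorphic in moduli and takes the place of $F$. The constant in the formula depends only on the deformation class of $M$, and we compute it for handlebodies. We also remove the restriction on the exponent of convergence from the relation between the eta and Chern-Simons invariants.
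\end{abstract}

\maketitle

\section{Introduction}

Let $M=\Gamma\backslash H^3$ be an oriented convex co-compact hyperbolic 3-manifold of infinite volume, with $\Gamma\neq1$. Its conformal boundary $X=\Gamma\backslash\Omega$ is a compact Riemann surface, possibly disconnected, and $g$ will denote the sum of the genera of its components. Let $\Psi$ be a meromorphic 1-form on $X$, non-zero on each component, with divisor $\sum m_kp_k$. A \emph{decoration} is a choice of non-zero vectors $v_k\in T_{p_k}X$. It determines leading coefficients $\psi_k\neq0$ by
\[
\Psi=(\psi_kx_k^{m_k}+\cdots)\,dx_k,\qquad x_k(p_k)=0,\quad dx_k(v_k)=1 .
\]

Kokotov and Korotkin \cite{KK06}, \cite{KK} attached the Bergman tau function $\tau_B$ to holomorphic 1-forms and to differentials $d\lambda$ of meromorphic functions. In \cite{MP}, McIntyre and Park proved that
\[
\tau_B^{24}=c\,\exp\big(4\pi\CS+\tfrac1\pi I\big)F^{24}
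\]
when $\Gamma$ is a Schottky group and $\Psi$ is either holomorphic with simple zeros, or $d\lambda$ with $\lambda$ having simple poles and simple ramification. Their constant $c$ is undetermined. It may depend on the degree of $\lambda$ and on a system of arcs in $M$ joining the zeros of $\Psi$. They expected the formula to persist on the other strata, and the exponential factor to remain holomorphic for other manifolds.

Our main result extends the whole formula in both directions.

\begin{theorem}\label{t:main}
For every $M$ and every decorated meromorphic 1-form $\Psi$ as above,
\begin{equation}\label{e:main}
\tau_B^{24}=c_M\,\prod_k\psi_k^{2m_k}\,\exp\Big(4\pi\CS+\frac1\pi I\Big)\,F^{24}.
\end{equation}
The constant $c_M\neq0$ is independent of $\Psi$ and of the decoration, and does not change under quasi-conformal deformations of $\Gamma$. If $M$ is a handlebody, then
\[
c_M=(2\pi)^{16g}e^{4-4g}.
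\]
\end{theorem}

Here $\tau_B$ is normalized by the theta function formula \eqref{e:tau}, and the role of the $a$-cycles is played by the cycles of $X$ which are rationally null-homologous in $M$. The invariant
\[
\CS=\pi^{-2}W(M)+2i\,CS,
\]
where $W$ is the renormalized volume, and the real Polyakov integral $I$ are defined in Section \ref{s:CS}. They extend the constructions of \cite{MP}, and no arcs have to be chosen.

The factor $F$ needs a new definition. Zograf's function \cite{Z}, \cite{MT} lives on Schottky space, and the product that represents it converges absolutely only when the exponent of convergence $\delta_\Gamma$ is less than $1$. This condition fails whenever $M$ is not a handlebody. For $\re s$ large, put
\[
\F(s)=\prod_{\{\gamma\}}\prod_{m=1}^\infty\big(1-q_\gamma^m|q_\gamma|^s\big),
\]
where $\{\gamma\}$ runs over the primitive conjugacy classes of $\Gamma$ and $q_\gamma$ is the multiplier, $|q_\gamma|<1$. The group $H^1_c(M,\mathbb Z)$ is free of rank $b_2=b_2(M)$. Let $\Reg(M)$ be the Gram determinant of the $L^2$ harmonic forms representing a basis of it, with $\Reg(M)=1$ if $b_2=0$.

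\begin{theorem}\label{t:F}
The function $s^{-b_2}\F(s)$ extends holomorphically, without zeros, to a neighborhood of $\{\re s>0\}\cup\{0\}$. The number
\[
F=\frac1{\Reg(M)}\lim_{s\to0}s^{-b_2}\F(s)
\]
is a holomorphic function on the deformation space of $\Gamma$. On Schottky space it is Zograf's function.
\end{theorem}

For $\Gamma=\langle z\mapsto qz\rangle$ and $\Psi=dz/z$, both sides of \eqref{e:main} equal $(2\pi)^{16}q^2\prod(1-q^m)^{48}$.

If $\Psi$ is holomorphic or exact, it has \emph{distinguished parameters}, defined up to roots of unity by $\Psi=d(x_k^{m_k+1})$. With these, Theorem \ref{t:main} becomes

\begin{corollary}
Let $X$ be a marked Riemann surface of genus $g\geq1$ and $M$ its Schottky 3-manifold. On every stratum of holomorphic 1-forms and on every Hurwitz space, with any choice of distinguished parameters,
\[
\tau_B^{24}=(2\pi)^{16g}e^{4-4g}\prod_k(m_k+1)^{2m_k}\,\exp\Big(4\pi\CS+\frac1\pi I\Big)F^{24}.
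\]
\end{corollary}

For Schottky groups with $\delta_\Gamma<1$, Guillarmou, Moroianu and Park \cite{GMP} identified the phase of $F$ with $\exp(-\frac{\pi i}2\eta(M))$. We define $\eta(M)$ for all $M$ by the resolvent integral \eqref{e:eta} and prove the same identity. This removes the hypothesis $\delta_\Gamma<1$ from \cite[Corollary 1.3]{MP}.

\begin{corollary}\label{c:eta}
If all $\psi_k$ are positive, then
\[
\Big(\frac{\tau_B}{|\tau_B|}\Big)^{24}=\frac{c_M}{|c_M|}\exp\big(8\pi i\,CS-12\pi i\,\eta(M)\big).
\]
For every Schottky group the constant factor is $1$.
\end{corollary}

The regulator first appears for quasi-Fuchsian groups, where $b_2=1$ and $\Reg(M)$ is the energy of the harmonic function equal to $0$ and $1$ on the two boundary components. Kim \cite{Kim} proved that $\det\Delta_{\mathrm{hyp}}$ extends holomorphically from the Fuchsian locus to quasi-Fuchsian space. We obtain a formula for this extension.

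\begin{corollary}\label{c:QF}
Up to a constant factor, Kim's extension is $\F'(0)/\Reg(M)$.
\end{corollary}

Let us mention the other closely related work. Guillarmou and Moroianu \cite{GM} constructed a Chern-Simons line bundle and section for all convex co-compact manifolds, and used Zograf's function to compare it with the determinant line bundle over Schottky space. The relation to Deligne's isomorphism is studied in \cite{Ich} and \cite{EFW}. McIntyre and Teo \cite{MTe} treated quasi-Fuchsian groups and $n$-differentials with $n\geq2$, for which the products start at $m=n$ and converge. Park \cite{P} related Zograf products to torsion in finite volume. Our main new ingredient is the analysis of the divergent factor $m=1$, through the limit $s\to0$ of the operator $s(s-i*d)^{-1}$.

We do not determine $c_M$ when $M$ is not a handlebody. By analogy with the Cheeger-M\"uller theorem we expect the value $(2\pi)^{16g}e^{2\chi(X)}|H_1(M,\mathbb Z)_{\mathrm{tors}}|^{-24}$, but we have not proved this.

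Section \ref{s:background} collects background. Sections \ref{s:CS} and \ref{s:varCS} treat $\CS$ and $I$, and Sections \ref{s:product} and \ref{s:varF} prove Theorem \ref{t:F}. Theorem \ref{t:main} is proved in Section \ref{s:proof}, except for the value of the constant, which is found in Section \ref{s:constant}.

\section{Preliminary background}\label{s:background}

\subsection{Deformations of convex co-compact manifolds}

A point of $H^3$ is written $(z,\varepsilon)$, where $\varepsilon>0$ is the height. We orient $H^3$ by $d\varepsilon\wedge d^2z$, with $d^2z=\frac i2dz\wedge d\bar z$. Then $\overline M=M\cup X$ has oriented boundary $-X$. Fix a smooth boundary defining function $\varrho\leq1$. Recall that $\delta_\Gamma<2$ \cite{Su}. Hence the Poincar\'e series of $\Gamma$, and the analogous sums over closed geodesics, converge at the exponent $2$.

The quasi-conformal deformation space of $\Gamma$ is a connected complex manifold, covered by the Teichm\"uller space of $X$. Along a smooth path $\Gamma_t$ in it, the manifolds $\overline M_t$ form a smooth fiber bundle (see \cite{Ma}), and any trivialization of the boundaries extends to this bundle. We thus obtain hyperbolic metrics $g_t$ on a fixed $M$, with $\varrho^2g_t$ a smooth family on $\overline M$.

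A dot will denote $\partial/\partial t$. On $H^3$ we have $\dot g_t=\mathcal L_Vg_t$ and $\dot*=[\mathcal L_V,*]$, where $V$ is the derivative of the developing map. On $\Omega$, $\mu=\partial_{\bar z}(dz(V))$ is the Beltrami differential of the deformation. The symmetric endomorphism
\[
A=*^{-1}\dot*=\tfrac12\tr\dot g_t-\dot g_t
\]
of $T^*M$ is bounded together with its covariant derivative, and near $\Omega$
\begin{equation}\label{e:A}
\langle A\,dz,dz\rangle=-4\varepsilon^2\big(\mu+O(\varepsilon)\big).
\end{equation}
Here and below the pointwise product $\langle\,,\rangle$ and the $L^2$ product $(\,,)$ are complex \emph{bilinear}. Since $\nabla^2V$ is a constant-coefficient linear expression in $V$ and $\nabla\dot g_t$, integration of the Jacobi equation along geodesics from a point $o$ gives
\begin{equation}\label{e:V}
|V|+|\nabla V|=O(e^{d(o,\cdot)}).
\end{equation}

\subsection{Tau functions}

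First let $X$ be connected and marked, of genus $g\geq1$. Let $\omega_i$ be the normalized holomorphic 1-forms, $\B$ the period matrix and $E$ the prime form. Let $\mathcal A_x$ and $K^x$ be the Abel map and the vector of Riemann constants based at $x$. Put
\[
\mathcal C(x)=\frac{\big(\sum_i\omega_i(x)\partial_i\big)^g\theta(K^x)}{\det\big(\omega_i^{(j-1)}(x)/(j-1)!\big)} .
\]
Lift the $p_k$ to the universal cover, and define $\n\in\mathbb Z^g$ by $\sum m_k\mathcal A_x(p_k)+2K^x\in\B\n+\mathbb Z^g$. Set
\begin{equation}\label{e:tau}
\tau^{24}=\mathcal C(x)^{16}\,e^{-4\pi i\langle\B\n-4K^x,\n\rangle}
\Big(\frac{\Psi(x)}{\prod_kE(x,p_k)^{m_k}}\Big)^{8(g-1)}\prod_{k<l}E(p_k,p_l)^{4m_km_l},
\end{equation}
where $E$ is evaluated at $p_k$ in the parameter $x_k$. For distinguished parameters this is the formula of Kokotov and Korotkin for the Bergman tau function \cite[Theorem 6]{KK}, \cite{KK06}, up to the factorials in $\mathcal C$. See \cite{KZ2} for simple poles.

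We use the following facts from \cite{KK}, \cite{KZ}, and only for holomorphic $\Psi$ with simple zeros. The expression \eqref{e:tau} is independent of $x$ and of the lifts. A change of marking multiplies it by the 24th power of the determinant of the new $a$-periods of the $\omega_i$. For distinguished parameters it satisfies
\begin{equation}\label{e:KK}
\frac{\partial\log\tau}{\partial\zeta_j}=\frac i{12\pi}\int_{s_j}\frac{R_B-R_\Psi}{\Psi}.
\end{equation}
Here the $\zeta_j$ are the periods of $\Psi$ over a basis of $H_1(X,\{p_k\})$, and the $s_j$ are the dual cycles. The projective connection $R_\Psi$ is the Schwarzian derivative of $\int\Psi$, and $R_B$ is defined by the expansion of the Bergman kernel,
\[
B(w,z)=\big((w-z)^{-2}+\tfrac16R_B(z)+o(1)\big)\,dw\,dz .
\]

When comparing two forms $\Psi,\Psi'$ we decorate the union of their divisors. Points with $m_k=0$ have no effect on any of our definitions.

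\begin{lemma}\label{l:tau-change}
We have $\tau^{24}(\Psi')/\tau^{24}(\Psi)=\prod_k(\psi'_k/\psi_k)^{2(m_k+m'_k)}$. Consequently the independence of choices and the transformation law hold for all $\Psi$.
\end{lemma}

\begin{proof}
By the quasi-periodicity of $E$, the function $f=\Psi'/\Psi$ is
\[
f(y)=f(x)\,e^{-2\pi i\langle\n'-\n,\mathcal A_x(y)\rangle}\prod_l\Big(\frac{E(y,p_l)}{E(x,p_l)}\Big)^{m_l'-m_l}.
\]
Take its leading coefficient $\psi'_k/\psi_k$ at $p_k$, raise it to the power $2(m_k+m'_k)$, and multiply over $k$. Since $\sum(m_k+m'_k)=4g-4$, the factor $f(x)/\prod_l E(x,p_l)^{m_l'-m_l}$ occurs with exponent $8(g-1)$. For $k<l$, the factor $E(p_k,p_l)$ occurs with exponent $4(m'_km'_l-m_km_l)$. The exponential becomes $\exp(-4\pi i\langle\n'-\n,\B(\n+\n')-4K^x\rangle)$. This is the quotient of the two expressions \eqref{e:tau}.
\end{proof}

Now let $X$ be the boundary of $M$. By Poincar\'e duality, the kernel $L$ of $H_1(X,\mathbb Z)\to H_1(M,\mathbb Q)$ is Lagrangian, of rank $g$. Mark the components $X_\nu$ arbitrarily, and let $N$ be the matrix of periods of all the resulting $\omega_j$ over a basis of $L$. It is invertible by Riemann's bilinear relations. We define
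\[
\tau_B^{24}=(\det N)^{24}\prod_\nu\tau^{24}(X_\nu,\Psi).
\]
By the transformation law this is independent of the markings. For a handlebody it is \eqref{e:tau}, with the $a$-cycles bounding in $M$.

Let $B_M(\cdot,z)$ be the 1-form on $X$ with the same double pole as $B(\cdot,z)$ and with zero periods on $L$, and let $R_M$ be the corresponding projective connection. Let $R_\Gamma$ be the projective connection which vanishes in the coordinate of $\Omega$.

Call a family $(X_t,\Psi_t)$ \emph{normalized} if near each $p_k$ there is a coordinate $x_k$, preserved by the trivialization, in which $v_k=\partial/\partial x_k$ and $\Psi_t=\psi_kx_k^{m_k}dx_k$ with $\psi_k$ constant. Then $\dot\Psi$ is closed, vanishes near the $p_k$, and has $(0,1)$ part $\mu\Psi$. So for any meromorphic quadratic differential $R$ with poles among the $p_k$,
\begin{equation}\label{e:bilinear}
\int_X\frac R\Psi\wedge\dot\Psi=-2i\int_XR\,\mu\,d^2z .
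\end{equation}

\begin{proposition}\label{p:var-tau}
In a normalized family of holomorphic forms with simple zeros,
\[
\frac d{dt}\log\tau_B^{24}=\frac4\pi\int_X(R_M-R_\Psi)\,\mu\,d^2z .
\]
\end{proposition}

\begin{proof}
By \eqref{e:KK}, the bilinear relations and \eqref{e:bilinear}, the derivative of $\sum_\nu\log\tau(X_\nu)$ is $\frac1{6\pi}\int_X(R_B-R_\Psi)\mu\,d^2z$. Write $N=C\B+D$ with integer matrices $C,D$. The $b$-periods of $B(\cdot,z)$ are $2\pi i\,\omega_j(z)$, so
\[
R_M-R_B=-12\pi i\,\omega^tN^{-1}C\omega .
\]
Rauch's formula $\dot\B_{jk}=-2i\int_X\omega_j\omega_k\mu\,d^2z$ then shows that the derivative of $\log\det N$ is $\frac1{6\pi}\int_X(R_M-R_B)\mu\,d^2z$.
\end{proof}

\subsection{Harmonic forms and the regulator}

The space $\mathcal H$ of closed and coclosed $L^2$ 1-forms on $M$ is isomorphic to $H^1_c(M)$ \cite{MaP}. We recall the reason. Near $X$, the squared norm of a 1-form is comparable to $\int|\alpha|^2_{\varrho^2g_M}\,\varrho^{-1}d\varrho\,dA$. Since $\int d\varrho/\varrho$ diverges, a closed $L^2$ form equals $df$ near $X$, where $f$ has locally constant boundary values, which we may take to be zero. Hardy's inequality
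\[
\int|f|^2\varrho^{-3}d\varrho\leq\int|\partial_\varrho f|^2\varrho^{-1}d\varrho
\]
shows that $f\in L^2$, and that $d$ has closed range on $L^2$ functions. Thus every $L^2$ class has a compactly supported representative. Conversely, if $f\in L^2$ and $df$ has compact support, so does $f$.

Along a path the $L^2$ norms are equivalent and vary smoothly, and the harmonic representative of a class changes by exact forms, which are orthogonal to $\mathcal H$. Hence, for a real orthonormal basis $\alpha_1,\dots,\alpha_{b_2}$ of $\mathcal H$,
\begin{equation}\label{e:var-Reg}
\frac d{dt}\log\Reg(M)=\sum_j(A\alpha_j,\alpha_j).
\end{equation}

\section{Definition of the invariant $\CS$}\label{s:CS}

In this section and the next we also allow $\Gamma=1$.

\subsection{The form $C$ on $PSL_2(\mathbb C)$}

The frame bundle of $M$ is $\Gamma\backslash G$, where $G=PSL_2(\mathbb C)$. For $\sigma\in G$ we use the coordinates
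\[
z=\sigma(0),\qquad h=1/\sigma'(0),\qquad b=-\sigma''(0)/\sigma'(0)^2 .
\]
Under left translation, $h\,dz$ is invariant and $b$ transforms like the logarithmic derivative of a 1-form. Writing $\sigma(w)=z+w/(h+bw/2)$, one finds that the Maurer-Cartan form is
\[
\vartheta=\begin{pmatrix}\eta/2&\beta\\ \xi&-\eta/2\end{pmatrix},\qquad
\eta=b\,dz-\frac{dh}h,\quad\beta=h\,dz,\quad\xi=\frac{db-\frac12b^2dz}{2h}.
\]
Yoshida's closed bi-invariant form \cite{Yo}, which is the one used in \cite{MP}, is
\begin{equation}\label{e:C}
C=\frac i{6\pi^2}\tr\vartheta^3=\frac i{4\pi^2}\,\frac{dh}h\wedge db\wedge dz .
\end{equation}
Its integral over $SO(3)=PSU(2)$ is $\pm2i$.

Chains will be regarded as currents, so degenerate ones are zero. Let $S$ be the circle of rotations $w\mapsto e^{-ia}w$, oriented by $a$. Acting on the right, it multiplies $h$ by $e^{ia}$ and fixes $z$ and $b$. The disc
\[
\Big\{\begin{pmatrix}\alpha&ir\\ ir&\bar\alpha\end{pmatrix}:\ r\geq0,\ |\alpha|^2+r^2=1\Big\}
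\]
maps to $SO(3)$ and, suitably oriented, has boundary $2S$. Let $\D$ be one half of this chain, so that $\partial\D=S$.

\begin{lemma}\label{l:cap}
For a path $\kappa$ in $\Gamma\backslash G$ we have $\int_{\kappa\cdot\D}C=\frac1{2\pi}\int_\kappa\eta$.
\end{lemma}

\begin{proof}
Put $Y=\vartheta(\dot\kappa)$. Under $(t,\sigma)\mapsto\kappa(t)\sigma$, $\sigma\in\D$, the form $\tr\vartheta^3$ pulls back to $3\,dt\wedge d\tr(Y\,d\sigma\,\sigma^{-1})$. Now apply Stokes' theorem, using $\int_S\tr(Y\,d\sigma\,\sigma^{-1})=-\pi i\,\eta(Y)$.
\end{proof}

\subsection{The cycle associated to a meromorphic 1-form}

Choose a smooth conformal metric $e^\phi|dz|^2$ on $X$, with norm $\|\cdot\|$ and curvature form $K\,dA$. The equations
\[
h\,dz=\Psi/\|\Psi\|,\qquad b=\phi_z
\]
define a map $\sigma_\Psi:X\setminus\{p_k\}\to\Gamma\backslash G$, which extends smoothly to the real blow-up of $X$ at the $p_k$. Let $\sigma_k$ be the frame with $z=p_k$, $b=\phi_z(p_k)$ and $h\,dz(v_k)=\|v_k\|$. The boundary of $\sigma_\Psi(X)$ is $-\sum m_k\sigma_kS$. Therefore
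\[
\Sigma=\sigma_\Psi(X)+\sum_km_k\,\sigma_k\D
\]
is a cycle, and $2\Sigma$ is integral.

Since $\Gamma\backslash G\cong M\times SO(3)$, its second homology is $H_2(M)\oplus(H_1(M)\otimes\mathbb Z/2)$, and its third homology is generated modulo torsion by a fiber. The projection of $\Sigma$ to $\overline M$ is homologous to $X$, hence to zero. Thus $-\Sigma=\partial\mathcal B$ for a chain $\mathcal B$ with coefficients in $\frac14\mathbb Z$.

\begin{definition}
We put
\[
\CS=\int_{\mathcal B}C\ \in\ \mathbb C/\tfrac i2\mathbb Z,\qquad
I=-\int_X\log\|\Psi\|\,K\,dA-2\pi\sum_km_k\log\|v_k\| ,
\]
and $CS=\frac12\operatorname{Im}\CS$. We abbreviate $\E=\E(\Gamma,\Psi)=\exp(4\pi\CS+\frac1\pi I)$.
\end{definition}

A homotopy of $\Sigma$ changes $\CS$ by $-\int_{[0,1]\times\Sigma}C$. On $\sigma_\Psi(X)$ we have $db\wedge dz=-iK\,dA$. So if $a$ is a real function on a region $Y\subset X$, the homotopy $h\mapsto e^{ita}h$ satisfies
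\begin{equation}\label{e:rotate}
\int_{[0,1]\times Y}C=\frac i{4\pi^2}\int_Ya\,K\,dA .
\end{equation}

\begin{lemma}\label{l:metric}
The number $\E$ does not depend on the metric.
\end{lemma}

\begin{proof}
Vary $\phi$. By \eqref{e:C}, the contraction of $C$ with $\partial/\partial t$ along $\sigma_\Psi(X)$ is
\[
\frac i{4\pi^2}\big(\tfrac12\dot\phi\,db-\dot\phi_z\,d\log h\big)\wedge dz .
\]
Since $d\log h\wedge dz=-d\log\|\Psi\|\wedge dz$, integration by parts shows that its integral is
\[
\frac1{4\pi^2}\int_X\Big(\tfrac12\dot\phi\,K\,dA-\log\|\Psi\|\,\frac{\partial}{\partial t}(K\,dA)\Big)
=-\frac1{4\pi^2}\frac d{dt}\int_X\log\|\Psi\|\,K\,dA .
\]
By Lemma \ref{l:cap}, the discs contribute $-\frac1{2\pi}\frac d{dt}\sum m_k\log\|v_k\|$. Hence $\frac d{dt}\CS=-\dot I/4\pi^2$.
\end{proof}

\begin{remark}
Let us compare with \cite{MP}, where the metric $g_X$ has constant curvature. When all $\psi_k=1$, Green's formula turns the regularized integrals $I$ of \cite[Sections 6, 9]{MP} into ours. For the metric $\epsilon^{-2}g_X$, the map $\sigma_\Psi$ is the framing defined by $\Psi$ on the level surface $X^\epsilon$ of the geodesic defining function, and by Lemma \ref{l:metric} this rescaling adds $\frac1\pi\chi(X)\log\epsilon$ to $\CS$. The discs lie in fibers, so the computation of \cite[Proposition 4.5]{MP} gives $\re\CS=W(M)/\pi^2$. By Lemma \ref{l:cap}, the line integrals in \cite[(4.2)]{MP} are the integrals of $C$ over solid cylinders $\kappa\cdot\D$ along the singular curves; this is the origin of our definition. Theorem \ref{t:main} and the theorem of \cite{MP} together show that the two versions of $\exp(4\pi\CS)$ agree up to a locally constant factor. Our proofs do not use this remark.
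\end{remark}

\section{Variation of the invariant $\CS$}\label{s:varCS}

\subsection{Change of the 1-form}

The following rule is of the kind that defines the Deligne pairing \cite{De}.

\begin{proposition}\label{p:E-change}
We have $\E(\Gamma,\Psi')/\E(\Gamma,\Psi)=\prod_k(\psi'_k)^{2m_k}\psi_k^{-2m'_k}$.
\end{proposition}

\begin{proof}
Put $f=\Psi'/\Psi$ and $n_k=m'_k-m_k$. Let $\Psi_0=h_0\,dz$ be a meromorphic form whose divisor avoids the $p_k$. By Weil reciprocity for $f$ and $\Psi/\Psi_0$, the claim is equivalent to
\begin{equation}\label{e:E-change}
\E(\Gamma,f\Psi)/\E(\Gamma,\Psi)=f(\operatorname{div}\Psi_0)^2\prod_k\Psi_0(v_k)^{-2n_k}.
\end{equation}
The right hand side is multiplicative in $f$. So we may assume that $f$ is non-constant on every component.

Choose a generic ray from $0$ to $\infty$. Its preimage $\Lambda$ under $f$ is a union of arcs running from the zeros of $f$ to its poles. Take a branch of the logarithm on the complement of the ray, and let $T$ be the homotopy $h\mapsto e^{it\arg f}h$ over $X\setminus\Lambda$. Let $\kappa$ be a lift of $\Lambda$ to the circle bundle $\{|h|=e^{\phi/2},\ b=\phi_z\}$ with endpoints among the $\sigma_k$. The jump of $\arg f$ across $\Lambda$ gives
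\[
\partial T=\sigma_{\Psi'}(X)-\sigma_\Psi(X)-\kappa\cdot S,\qquad
\partial(\kappa\cdot\D)=-\sum n_k\sigma_k\D-\kappa\cdot S .
\]
Thus $\partial(T-\kappa\cdot\D)=\Sigma'-\Sigma$. By \eqref{e:rotate} and Lemma \ref{l:cap}, the logarithm of the left hand side of \eqref{e:E-change} is
\begin{equation}\label{e:E-log}
-\frac1\pi\int_X\log f\,K\,dA+2\int_\kappa\eta-2\sum n_k\log\|v_k\| .
\end{equation}

The $(1,0)$-form $\varpi=\phi_z\,dz-dh_0/h_0$ is globally defined, and $K\,dA=i\,d\varpi$ away from its poles. Since $df\wedge\varpi=0$, Stokes' theorem on $X\setminus\Lambda$ shows that the first term of \eqref{e:E-log} is $2\log f(\operatorname{div}\Psi_0)-2\int_\Lambda\varpi$. Along $\kappa$ we have $\eta-\varpi=-d\log(h/h_0)$. Hence, modulo $2\pi i$,
\[
\int_\kappa\eta-\int_\Lambda\varpi=\sum n_k\log\frac{\|v_k\|}{\Psi_0(v_k)} .
\]
Substituting in \eqref{e:E-log} gives \eqref{e:E-change}.
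\end{proof}

\subsection{Change of the group}

\begin{proposition}\label{p:var-E}
For a normalized family of forms over a path $\Gamma_t$,
\[
\frac d{dt}\log\E=\frac4\pi\int_X(R_\Gamma-R_\Psi)\,\mu\,d^2z .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:metric} we may use a metric which equals $|\Psi_t|^2$ outside small discs around the $p_k$, and which is independent of $t$ in the coordinates $x_k$ inside them. Then $I$ is constant.

Parametrize the chains $\mathcal B_t$ smoothly by a fixed chain, and pull $\vartheta$ back to it. The equation $d\vartheta=-\vartheta^2$ implies $\frac\partial{\partial t}\tr\vartheta^3=3\,d\tr(\vartheta\wedge\dot\vartheta)$. Also
\[
\tr(\vartheta\wedge\dot\vartheta)=\tfrac12\eta\wedge\dot\eta+2\,\xi\wedge\dot\beta+\tfrac\partial{\partial t}(\beta\wedge\xi),
\]
and $\beta\wedge\xi=-\frac12d\eta$ is exact. Therefore
\[
\frac d{dt}\CS=-\frac i{\pi^2}\int_\Sigma\big(\tfrac14\eta\wedge\dot\eta+\xi\wedge\dot\beta\big).
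\]

On the chains $\sigma_k\D$ we have $\dot\vartheta=0$, by left invariance. Over the small discs, the forms $\beta=\Psi/\|\Psi\|$ and $\eta=\partial\phi-d\log h$ may be computed in the coordinate $x_k$, so $\dot\beta=\dot\eta=0$ there. Outside the discs $h\,dz=\Psi$ and $b=h_z/h$, so that
\[
\eta=0,\qquad\beta=\Psi,\qquad\xi=\frac{R_\Psi-R_\Gamma}{2\Psi}.
\]
The result now follows from \eqref{e:bilinear}.
\end{proof}

\section{The Zograf product and the operator $*d$}\label{s:product}

Write a non-trivial $\gamma\in\Gamma$ as $\gamma_0^n$, with $\gamma_0$ primitive and $n\geq1$, and write its multiplier as $q=e^{-\ell-i\theta}$. Then $\F=Z^1/Z^0$, where
\[
\log Z^1(s)=-\sum_{[\gamma]\neq1}\frac1n\frac{q\,|q|^s}{|1-q|^2},\qquad
\log Z^0(s)=-\sum_{[\gamma]\neq1}\frac1n\frac{|q|^{2+s}}{|1-q|^2}
\]
are sums over all conjugacy classes. The second series converges for $\re s>\delta_\Gamma-2$, so only $Z^1$ has to be continued. We treat it as a determinant of
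\[
L_s=s-iD,\qquad D=*d,
\]
acting on 1-forms, and vary the metric in the manner of Ray and Singer \cite{RS}. We identify vectors with covectors, and $\Delta$ denotes the non-negative Hodge Laplacian.

\subsection{The resolvent kernel on $H^3$}

In the hyperboloid model let $c=-\langle x,y\rangle=\cosh r$, where $r=d(x,y)$. Put
\[
k=\frac{e^{-sr}}{4\pi\sinh r},\qquad\mathsf g=\frac{\coth r-1}{4\pi}.
\]
Then $(\Delta+s^2-1)k=\delta_y$ and $\Delta\mathsf g=\delta_y$. With $k_c=dk/dc$, define the double 1-form
\begin{equation}\label{e:Q}
Q_s=d_xd_y(ck)-s^2k\,d_xd_yc-is\,k_c\,\Xi,\qquad\Xi=*_x(d_xc\wedge d_xd_yc).
\end{equation}
For $a\in T_xH^3$ and $e\in T_yH^3$ we have $\Xi(a,e)=\det(x,y,e,a)$. Hence $Q_s$ is symmetric in its two points. Also $Q_0=d_xd_y\mathsf g$. We write $Q_se$ for the 1-form in $x$ obtained by evaluating on $e$.

\begin{lemma}\label{l:Q}
We have $L_s(Q_se)=s\,\delta_y\,e$.
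\end{lemma}

\begin{proof}
The function $\lambda=d_yc(e)=-\langle x,e\rangle$ satisfies $\nabla d\lambda=\lambda\,g_{H^3}$ and $\langle dc,d\lambda\rangle=c\lambda$, and $d\lambda=-e$ at $y$. For $\alpha=-k\,d\lambda$ this gives
\[
(\Delta+s^2)\alpha=\delta_y\,e+2\,d(k\lambda),\qquad d^*\alpha=(3k+ck_c)\lambda .
\]
Since $D^2=\Delta-dd^*$, we get $(s^2+D^2)\alpha=\delta_y\,e-d((ck)_c\lambda)$. Now apply $L_s$ to $Q_se=d((ck)_c\lambda)+s(s+iD)\alpha$.
\end{proof}

Identify $T_yH^3$ with $T_xH^3$ by parallel transport. Let $\Pi_\parallel$ and $\Pi_\perp$ be the projections along and across the geodesic, and let $\Pi_+$ be the Hermitian projection onto the line $\{u:*(d_xr\wedge u)=iu\}$. For a function $\Phi(r)$ we have $d_xd_y\Phi=-\Phi''\,\Pi_\parallel-(\Phi'/\sinh r)\,\Pi_\perp$. So \eqref{e:Q} reads
\[
Q_s=\frac{e^{-sr}}{4\pi\sinh^3r}\Big(\Pi_\perp+2(\cosh r+s\sinh r)\big(s\sinh r\,\Pi_+-\Pi_\parallel\big)\Big).
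\]
In particular $Q_s=O(e^{-(1+\re s)r})$ and $Q_0=O(e^{-2r})$ as $r\to\infty$, and the same bounds hold for derivatives. For a unit vector $e$ we can write
\begin{equation}\label{e:split}
Q_se=df+s\,h,\qquad f=d_y\mathsf g(e)=O(e^{-2r}),\qquad
h=\frac{1+s}\pi e^{-(1+s)r}\,\Pi_+e+O(re^{-2r}).
\end{equation}
The estimates are uniform for $r$ bounded away from $0$ and $s$ in bounded subsets of $\{\re s\geq0\}$.

\subsection{Contributions of conjugacy classes}

Let a superscript $\gamma$ denote pull-back by $(x,y)\mapsto(x,\gamma y)$. Define bilinear forms on $TM$ by
\[
T_s(y)=\sum_{\gamma\neq1}Q_s^\gamma(y,y)\quad(\re s\text{ large}),\qquad T^0(y)=\sum_{\gamma\neq1}Q_0^\gamma(y,y).
\]

\begin{proposition}\label{p:orbital}
For $\re s$ large, $T_s$ and $T^0$ are integrable over $M$, and
\begin{align}
\int_M\tr T_s&=s\frac\partial{\partial s}\log Z^1(s),&\int_M\langle A,T_s\rangle&=\frac\partial{\partial t}\log Z^1(s),\label{e:orb1}\\
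\int_M\tr T^0&=0,&\int_M\langle A,T^0\rangle&=\frac\partial{\partial t}\log Z^0(0).\label{e:orb0}
\end{align}
\end{proposition}

\begin{proof}
Fix $\gamma=\gamma_0^n$. Use positively oriented cylindrical coordinates $(u,\rho,\varphi)$ about its axis, in which $\gamma$ adds $(\ell,0,\theta)$. Put $p=\sinh^2\rho$ and $\kappa=\cosh\ell-\cos\theta=|1-q|^2/2|q|$. Then
\[
c(x,\gamma x)=\cosh\ell+\kappa p,\qquad\mathrm{dvol}=\tfrac12\,du\wedge dp\wedge d\varphi .
\]
By unfolding, the class of $\gamma$ contributes an integral over the slab $0\leq u\leq\ell/n$. A function of $c$ has slab integral $\frac{\pi\ell}{n\kappa}\int_{\cosh\ell}^\infty(\cdot)\,dc$. For $e^{-ar}$ with $a\geq2$ this is $O(\ell e^{-a\ell})$. Hence all the sums converge absolutely and locally uniformly in $t$, and it suffices to prove the identities class by class.

Let $P$ be the plane $u=0$, oriented by $dp\wedge d\varphi$. A double 1-form restricted to the diagonal has a trace, and it also gives a 2-form by exterior multiplication. The hyperboloid coordinates $(\cosh\rho\cosh u,\cosh\rho\sinh u,\sinh\rho\cos\varphi,\sinh\rho\sin\varphi)$ give
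\begin{align*}
\tr(d_xd_yc)^\gamma&=c-2\cosh\ell-2\cos\theta,&(d_xd_yc)^\gamma|_P&=\sin\theta\,dp\wedge d\varphi,\\
\tr\Xi^\gamma&=-2\sinh\ell\sin\theta,&\Xi^\gamma|_P&=-\sinh\ell\cos\theta\,dp\wedge d\varphi .
\end{align*}
We will also use the following integrals over $[\cosh\ell,\infty)$:
\[
\int k\,dc=\frac{e^{-s\ell}}{4\pi s},\qquad\int k_c\,dc=-\frac{e^{-s\ell}}{4\pi\sinh\ell},\qquad
\int ck\,dc=\frac{e^{-s\ell}(s\cosh\ell+\sinh\ell)}{4\pi(s^2-1)} .
\]

\emph{The traces.} For a function $\Phi(r)$, the Laplacian of $\Phi^\gamma(x,x)$ is $2(\Delta_x\Phi)^\gamma-2\tr(d_xd_y\Phi)^\gamma$. For $\Phi=\mathsf g$ or $\Phi=ck$ its integral over the slab vanishes, so $\tr d_xd_y\Phi$ may be replaced by $\Delta_x\Phi$. Taking $\Phi=\mathsf g$ proves the first identity in \eqref{e:orb0}. Taking $\Phi=ck$, we may replace $\tr Q_s^\gamma$ by
\[
-(2+s^2)ck-2(c^2-1)k_c+s^2k\,(2\cosh\ell+2\cos\theta-c)+2is\,k_c\sinh\ell\sin\theta .
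\]
After integrating the second term by parts, the integral of this in $c$ is $se^{-s\ell-i\theta}/2\pi$. So the slab integral is $s\frac\ell n\,q|q|^s/|1-q|^2$, which proves the first identity in \eqref{e:orb1}.

\emph{The variations.} After conjugating $\Gamma_t$, we may assume that the axis of $\gamma_t$ is fixed. Then $Y=\gamma_0^*V-V$ is the Killing field $\frac1n(\dot\ell\,\partial_u+\dot\theta\,\partial_\varphi)$. If $L_s\alpha_1=L_s\alpha_2=0$, that is, $d\alpha_j=-is*\alpha_j$, then
\[
\alpha_1\wedge\dot*\,\alpha_2=\frac1{is}\,d(\alpha_1\wedge\mathcal L_V\alpha_2).
\]
This bilinear identity applies to $Q_s^\gamma$, which solves the equation in each variable near the diagonal. Apply Stokes' theorem on the slab. By \eqref{e:V} nothing comes from $\rho=\infty$, and the two faces combine to replace $V$ by $Y$ on $P$. Acting in the second variable, $\mathcal L_YQ_s^\gamma=\frac1n\frac\partial{\partial t}Q_s^{\gamma_t}$. So the slab integral of $\langle A,Q_s^\gamma\rangle$ is $\frac1{isn}\frac d{dt}\int_PQ_s^{\gamma_t}$. The first term of \eqref{e:Q} is exact on $P$ and contributes nothing. The other two give
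\[
\int_PQ_s^\gamma=-\frac{s\,e^{-s\ell}}{2\kappa}(\sin\theta+i\cos\theta)=-is\,\frac{q|q|^s}{|1-q|^2}.
\]
This proves the second identity in \eqref{e:orb1}.

For harmonic functions $f_1,f_2$ we have similarly
\[
df_1\wedge\dot*\,df_2=d\big(f_1\,\mathcal L_V{*df_2}-(Vf_2)\,{*df_1}\big).
\]
Apply this to $\mathsf g^\gamma$. The boundary term at radius $\rho$ is $O(e^{-4\rho}e^\rho e^{2\rho})$ and tends to zero. So the slab integral of $\langle A,Q_0^\gamma\rangle$ is $\frac1n$ times the derivative of
\[
\int_P(*_yd_y-*_xd_x)\,\mathsf g^\gamma=\int_P\mathsf g_c\sinh\ell\,dp\wedge d\varphi=-\frac{|q|^2}{|1-q|^2}.
\]
This proves the second identity in \eqref{e:orb0}.
\end{proof}

\subsection{Continuation to the right half plane}

Since $M$ is complete, $D$ is essentially self-adjoint \cite{Ch}, and its domain consists of all $\alpha\in L^2$ with $D\alpha\in L^2$. For $\re s>0$ put $Q_s^M=sL_s^{-1}$. This operator is holomorphic in $s$ and symmetric for the bilinear product. For real $s>0$ we have $\|Q_s^M\|\leq1$.

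Let $\U\subset H^3\cup\Omega$ be a Euclidean ball, or a half ball centered on $\Omega$, which embeds in $\overline M$. Let $\U_0$ be a smaller closed concentric one. Choose $\chi,\chi'\in C_c^\infty(\U)$, smooth up to $\Omega$, with $\chi'=1$ near $\U_0$ and $\chi=1$ near the support of $\chi'$. For $y\in\U_0\cap H^3$ and a unit vector $e$ at $y$, put
\[
u=f\,d\chi-i*(d\chi\wedge h),
\]
with $f,h$ as in \eqref{e:split}. This is a smooth 1-form on $M$. Define $u'$ in the same way from $\chi'$ and a second unit vector $e'$.

\begin{lemma}\label{l:T}
For $\re s$ large, $T_s(y)(e,e')=(Q_s^Mu,u')$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:Q}, the form $\alpha=\chi\,Q_se+f\,d\chi$ satisfies $L_s\alpha=s\,\delta_y\,e+su$. Define $\alpha'$ likewise. The form $w=\sum_\gamma Q_s^\gamma e-\alpha$ is smooth and square integrable on $M$, and $L_sw=-su$. So $w=-Q_s^Mu$. Its value on $e'$ is $T_s(y)(e,e')$. Since $L_sw$ vanishes on the support of $\alpha'$,
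\[
0=(L_sw,\alpha')=(w,L_s\alpha')=s\,w(e')+s\,(w,u').\qedhere
\]
\end{proof}

On the support of $d\chi$ we have $e^{-r}\asymp\varrho(x)\varrho(y)$ and $|d\chi|=O(\varrho(x))$. Hence \eqref{e:split} gives $\|u\|_{L^2}=O(\varrho(y)^{1+a})$ with $a=\min(\re s,\frac12)$, and the same holds for $u'$. So Lemma \ref{l:T} continues $T_s$ holomorphically to $\re s>0$, with the integrable bound $O(\varrho^{2+2a})$. By uniqueness of continuation, the result is independent of the cutoffs. The proof of the lemma shows that it is the difference of the kernels of $Q_s^M$ and $Q_s$ on the diagonal.

It follows from \eqref{e:orb1} that $\log Z^1$ extends holomorphically to $\re s>0$, and that there
\begin{equation}\label{e:continued}
s\frac\partial{\partial s}\log Z^1(s)=\int_M\tr T_s,\qquad
\log Z^1(s)\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int_M\langle A,T_s\rangle\,dt .
\end{equation}

\section{Holomorphic variation of $F$}\label{s:varF}

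We now let $s\to0$ in \eqref{e:continued}, through $0<s\leq\frac14$. The limit does not commute with the integral over $M$, because part of $T_s$ escapes to the boundary. That part produces the Bergman kernel.

\subsection{Contribution of the interior}

\begin{lemma}\label{l:interior}
As $s\to0$, we have $T_s\to T^0+\sum_j\alpha_j\otimes\alpha_j$ pointwise, and boundedly on compact subsets of $M$. Here the $\alpha_j$ form a real orthonormal basis of $\mathcal H$.
\end{lemma}

\begin{proof}
Take $\chi,\chi'$ with compact support in $M$. Boundedness follows from Lemma \ref{l:T}. By the spectral theorem, $Q_s^M$ tends strongly to the orthogonal projection $\mathcal P$ onto closed forms. So $T_s(y)(e,e')\to(\mathcal Pu,u')$, where $u,u'$ are now taken at $s=0$.

Dividing Lemma \ref{l:Q} by $s$ and letting $s\to0$ gives $df-iDh=\delta_y\,e$. Hence
\[
u=d(\chi f)-iD(\chi h)-\delta_y\,e .
\]
Thus $(u,\alpha)=-\alpha(e)$ whenever $\alpha$ is closed and coclosed near the support of $\chi$, and likewise for $u'$.

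Let $f^M=\sum_{\gamma\in\Gamma}f\circ\gamma$. The function $\chi f-f^M$ is smooth on $M$, and it and its gradient are $O(\varrho^2)$, hence square integrable. The form $u-d(\chi f-f^M)$ is coclosed. Therefore
\[
\mathcal Pu=d(\chi f-f^M)-\sum_j\alpha_j(e)\,\alpha_j .
\]
Near the support of $\chi'$ the first term is $-\sum_{\gamma\neq1}Q_0^\gamma e$, which is closed and coclosed. Pairing with $u'$ gives the result.
\end{proof}

\subsection{Contribution of the boundary}

\begin{lemma}\label{l:boundary}
Let $\U$ be a half ball and $y=(z,\varepsilon)\in\U_0$. Uniformly in $y$ and $0<s\leq\frac14$,
\[
T_s(y)=-\frac{s\,\varepsilon^{2s}}{12\pi}(R_M-R_\Gamma)(z)\,dz\otimes dz+O\big(\varepsilon^{2+2s}(s^{3/2}+\varepsilon^{1/2})\big)
\]
in the hyperbolic norm. The estimate is also uniform along a compact path of groups.
\end{lemma}

\begin{proof}
\emph{Step 1.} We find the leading term of $u$. Let $(\zeta,\nu)$ be the upper half space coordinates obtained from the isometry extending $w\mapsto1/(w-z)$. The function $\zeta$ is smooth on $\U$ except at the boundary point $z$, and $\zeta=1/(w-z)$ on $\Omega$. In these coordinates $y=(0,1/\varepsilon)$, while the support of $d\chi$ is bounded and has $\nu\asymp\varrho$. On this support $e^{-r}=\varepsilon\nu(1+O(\varepsilon^2))$, and the geodesic to $y$ makes an angle $O(\varepsilon)$ with the vertical.

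We have $*(-d\log\nu\wedge d\zeta)=i\,d\zeta$, and $d\bar\zeta=dz/\varepsilon^2$ at $y$. It follows that
\[
\Pi_+e=\frac{\hat e}2\,\frac{d\zeta}\nu+O(\varepsilon),\qquad\hat e=\frac{dz(e)}\varepsilon .
\]
Insert this in \eqref{e:split}, and use $re^{-2r}=O(e^{-7r/4})$ and $\nu^s-1=O(s(1+|\log\nu|))$. We obtain
\begin{equation}\label{e:u}
u=\varepsilon^{1+s}\Big(\frac{\hat e}{2\pi}\,U+O_{L^2}(s+\varepsilon^{1/2})\Big),\qquad U=-i*(d\chi\wedge d\zeta).
\end{equation}
Note that $|U|=O(\varrho^2)$. The same holds for $u'$, with $U'$ defined by $\chi'$.

\emph{Step 2.} We solve $-iDv=U$ with boundary values of type $(1,0)$. The 1-form $d(\chi\zeta)+B_M(\cdot,z)$ on $X$ is closed, and it is smooth because the poles cancel. Its periods on $L$ vanish, so it extends to a smooth closed form $\omega$ on $\overline M$. Put $v=\omega-\zeta\,d\chi$. Then
\[
dv=d\chi\wedge d\zeta,\qquad v|_X=\chi\,d\zeta+B_M(\cdot,z),
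\]
and $v|_X$ is of type $(1,0)$. By adding to $\omega$ the differential of a function vanishing on $X$, we arrange that $v$ has no normal component on $X$.

Since $*(d\log\varepsilon\wedge dz)=-i\,dz$, the smooth form $v_1=v-i*(d\log\varrho\wedge v)$ vanishes at the points of $X$. So $|v_1|=O(\varrho^2)$. Now
\[
L_s(\varrho^sv)=U+s\,w_s,\qquad w_s=\frac{\varrho^s-1}s\,U+\varrho^sv_1,
\]
and $w_s$ is bounded in $L^2$. Hence $Q_s^MU=s\varrho^sv-s\,Q_s^Mw_s$. As $\|\varrho^sv\|^2=O(1/s)$, this gives
\begin{equation}\label{e:QU}
\|Q_s^MU\|=O(s^{1/2}),
\end{equation}
and the same bound holds for $U'$. By the symmetry of $Q_s^M$,
\begin{equation}\label{e:QUU}
(Q_s^MU,U')=s\,(\varrho^sv,U')-s\,(w_s,Q_s^MU')=s\,(v,U')+O(s^{3/2}).
\end{equation}

\emph{Step 3.} Near the support of $\chi'$ the form $v$ is closed, and $v|_X=H(w)\,dw$ with $H$ holomorphic and $H(z)=\frac16(R_M-R_\Gamma)(z)$. By Stokes' theorem and Cauchy's formula,
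\[
(v,U')=-i\int_Md(\zeta\,v\wedge d\chi')=i\int_X\frac{H(w)\,dw\wedge d\chi'}{w-z}=-2\pi H(z).
\]

Now substitute \eqref{e:u} in Lemma \ref{l:T}. The main term is given by \eqref{e:QUU}. By \eqref{e:QU} and $\|Q_s^M\|\leq1$, the other terms are $\varepsilon^{2+2s}$ times $O\big(s^{1/2}(s+\varepsilon^{1/2})+(s+\varepsilon^{1/2})^2\big)$. This proves the estimate. Its constants depend only on the metric $\varrho^2g_t$, the cutoffs, and the $C^1$ norms of the forms constructed in Step 2. These can all be chosen bounded in $z$ and $t$.
\end{proof}

\subsection{Proof of Theorem \ref{t:F}}

Cover $X$ by finitely many half balls and take a partition of unity. The volume form is $\varepsilon^{-3}d\varepsilon\,d^2z$. By \eqref{e:A} and Lemma \ref{l:boundary}, the layer $\varepsilon<\varepsilon_0$ contributes
\[
\frac{\varepsilon_0^{2s}}{6\pi}\int_X(R_M-R_\Gamma)\,\mu\,d^2z+O(s^{1/2}+\varepsilon_0^{1/2})
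\]
to $\int_M\langle A,T_s\rangle$. Since $\langle dz,dz\rangle=0$, it contributes only the error term to $\int_M\tr T_s$. Apply Lemma \ref{l:interior} to the rest of $M$, and let first $s\to0$ and then $\varepsilon_0\to0$. Using \eqref{e:orb0} and \eqref{e:var-Reg}, we get
\begin{align}
\lim_{s\to0}\int_M\tr T_s&=b_2,\label{e:lim1}\\
\lim_{s\to0}\int_M\langle A,T_s\rangle&=\frac d{dt}\log\big(Z^0(0)\Reg(M)\big)+\frac1{6\pi}\int_X(R_M-R_\Gamma)\,\mu\,d^2z .\label{e:lim2}
\end{align}
The integral on the left of \eqref{e:lim2} is bounded uniformly in $s$ and $t$.

We now use a theorem of Dyatlov and Guillarmou \cite[Theorem 4]{DG}. For a linear lift of the geodesic flow of $M$ to a vector bundle, with holonomies $\alpha_\gamma$, it states that
\[
\sum_{[\gamma]\neq1}\frac\ell n\,\frac{e^{-s\ell}\tr\alpha_\gamma}{|\det(1-P_\gamma)|}
\]
extends meromorphically to $\mathbb C$. Here $P_\gamma$ is the linearized Poincar\'e map, so $|\det(1-P_\gamma)|=|1-q|^4/|q|^2$. Expanding $q|q|^{s-2}(1-q)(1-\bar q)$ writes $\partial_s\log Z^1$ as a combination of four such sums, with shifted arguments, for powers of the oriented normal plane bundle. So $\partial_s\log Z^1$ is meromorphic near $0$. By \eqref{e:continued} and \eqref{e:lim1}, its polar part there is $b_2/s$. This proves the first assertion of Theorem \ref{t:F}.

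Next let $s\to0$ in the second identity of \eqref{e:continued}. By \eqref{e:lim2} and dominated convergence, along every smooth path
\begin{equation}\label{e:var-F}
\frac d{dt}\log F^{24}=\frac4\pi\int_X(R_M-R_\Gamma)\,\mu\,d^2z .
\end{equation}
The right hand side is a smooth $(1,0)$-form on the deformation space, so $F$ is holomorphic. On Schottky space, $F$ and Zograf's function are given by the same product on the open set where $\delta_\Gamma<1$, so they coincide. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Define $c_M$ by \eqref{e:main}. By Lemma \ref{l:tau-change} and Proposition \ref{p:E-change}, it takes the same value for any two forms with a common decoration. Comparing $\Psi$ with a form whose divisor is disjoint from that of $\Psi$, we see that it is also independent of the decoration.

Let $\Gamma_t$ be a smooth path. Locally in $t$ we can choose holomorphic forms $\Psi_t$ with simple zeros. Their distinguished parameters make them a normalized family, for a suitable trivialization. By Propositions \ref{p:var-tau} and \ref{p:var-E} and by \eqref{e:var-F},
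\[
\frac d{dt}\log c_M=\frac4\pi\int_X\big((R_M-R_\Psi)-(R_\Gamma-R_\Psi)-(R_M-R_\Gamma)\big)\,\mu\,d^2z=0 .
\]
This proves the theorem, apart from the value of $c_M$ for handlebodies.

\begin{proof}[Proof of Corollary \ref{c:eta}]
For a function of $D$, let $\operatorname{Tr}'$ be the integral over $M$ of the pointwise trace of its kernel, after the corresponding kernel on $H^3$ has been subtracted. In view of $\operatorname{sign}\lambda=\frac2\pi\int_0^\infty\lambda(\lambda^2+s^2)^{-1}ds$, we define
\begin{equation}\label{e:eta}
\eta(M)=\frac2\pi\int_0^\infty\operatorname{Tr}'\big(D(D^2+s^2)^{-1}\big)\,ds .
\end{equation}
By \eqref{e:continued} the integrand is $\operatorname{Im}\partial_s\log Z^1(s)$, so the integral converges by Theorem \ref{t:F}. Since $Z^0(0)$ and $\Reg(M)$ are positive, $F/|F|=\exp(-\frac{\pi i}2\eta(M))$. Now take phases in \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:QF}]
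Suppose $\Gamma$ is Fuchsian and uniformizes a surface $Y$. Then $\F(s)=Z_Y(1+s)$, where $Z_Y$ is the Selberg zeta function. The harmonic function defining the regulator is $\frac12(1+\tanh\rho)$, with $\rho$ the signed distance from $Y$, so $\Reg(M)=\frac12\operatorname{Area}(Y)$ is constant. Also $Z_Y'(1)$ is a constant multiple of $\det\Delta_{\mathrm{hyp}}$ \cite{Sa}. Finally, a holomorphic function on quasi-Fuchsian space is determined by its values on the Fuchsian locus.
\end{proof}

\section{The constant for Schottky 3-manifolds}\label{s:constant}

We compare the two sides of \eqref{e:main} as $X$ degenerates to a rational curve with $g$ nodes. Fix generic points $\alpha_j,\beta_j\in\mathbb C$, $1\leq j\leq g$, and put $y_j=(z-\alpha_j)/(z-\beta_j)$. Define M\"obius maps $\gamma_j$ by $y_j\circ\gamma_j=q\,y_j$. For small $q>0$ they generate a Schottky group $\Gamma_q$. A cyclically reduced word of length $n$ has multiplier at most $(\mathrm{const}\cdot q)^n$ in modulus, so $F\to1$ as $q\to0$.

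Put $\Psi^j=r_j\,dy_j/y_j$, with generic constants $r_j\neq0$ scaled so that
\[
\Psi_0:=\sum_j\Psi^j=\frac{\prod_{k=1}^{2g-2}(z-p_k)}{\prod_j(z-\alpha_j)(z-\beta_j)}\,dz .
\]
The $p_k$ are distinct. Take the $a$-cycles around the $\alpha_j$, and let $\Psi_q=2\pi i\sum r_j\omega_j$. We decorate finite points by $\partial/\partial z$, and $\infty$ by the parameter $1/z$. Write $V(\cdot)$ for the Vandermonde determinant, and put $R=\prod_{j\neq l}(\alpha_j-\beta_l)$.

We use the classical limits \cite[Chapter III]{Fay}
\begin{gather*}
2\pi i\,\omega_j\to\frac{dy_j}{y_j},\qquad E(z,w)^2\to\frac{(z-w)^2}{dz\,dw},\\
e^{2\pi i\B_{jj}}\sim q,\qquad e^{2\pi i\B_{jl}}\to\frac{(\alpha_j-\alpha_l)(\beta_j-\beta_l)}{(\alpha_j-\beta_l)(\beta_j-\alpha_l)}\quad(j\neq l).
\end{gather*}
The first two hold locally uniformly away from the $\alpha_j,\beta_j$.

\subsection{Asymptotics of $\tau_B$}

\begin{lemma}\label{l:asym-tau}
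As $q\to0$, we have $\tau_B^{24}\sim(2\pi)^{16g}q^{2g}\,V(p)^4\big/\big(V(\alpha)V(\beta)R\big)^4$.
\end{lemma}

\begin{proof}
We use the degeneration of theta functions to solitons \cite[Chapter IIIb]{Mu}. Take $x=\infty$, with parameter $1/z$. The usual integral formula for the Riemann constants shows that $K^x_j-\frac12\B_{jj}$ has a limit $\kappa_j$. Hence $\n=(1,\dots,1)$, and
\[
\theta(K^x+w)\to\Theta(w)=\sum_{J\subset\{1,\dots,g\}}\ \prod_{j<l\in J}e^{2\pi i\B_{jl}}\prod_{j\in J}e^{-2\pi i(\kappa_j+w_j)},
\]
where the $\B_{jl}$ take their limiting values. By Riemann's theorem, $\Theta$ vanishes on the Abel image of any $g-1$ points. Let these points tend to the $\beta_l$ with $l\neq j$. Only $J=\emptyset$ and $J=\{j\}$ survive, and we get
\[
e^{-2\pi i\kappa_j}=-\prod_{l\neq j}\frac{\alpha_j-\beta_l}{\beta_j-\beta_l}.
\]
So the coefficient of the term $J$ is $(-1)^{|J|}V(\beta^J)/V(\beta)$, where $\beta^J$ has $\alpha_j$ in place of $\beta_j$ for $j\in J$. Since $2\pi i\,\omega_j(x)\to\beta_j-\alpha_j$, the sum is a Wronskian in $t$:
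\[
\Theta(t\,\omega(x))=\frac{e^{-t\sum\beta_j}}{V(\beta)}\operatorname{Wr}\big(e^{t\beta_j}-e^{t\alpha_j}\big)
=\frac{\det(\beta_j^l-\alpha_j^l)_{j,l=1}^g}{V(\beta)}\,\frac{t^g}{g!}+O(t^{g+1}).
\]
The denominator of $\mathcal C(x)$ tends to $(2\pi i)^{-g}\det(\beta_j^l-\alpha_j^l)$. Hence $\mathcal C(x)\to(2\pi i)^g/V(\beta)$. The exponential in \eqref{e:tau} is asymptotic to
\[
q^{2g}\Big(\frac R{V(\alpha)V(\beta)}\Big)^4\Big(\frac{V(\beta)^2}R\Big)^8 .
\]
The last two factors of \eqref{e:tau} tend to $1$ and $V(p)^4$. Multiplying gives the claim.
\end{proof}

\subsection{Asymptotics of $\CS$ and $I$}

\begin{lemma}\label{l:models}
We have $\E(\langle\gamma_j\rangle,\Psi^j)=q^2$. If $\Psi$ is a rational form with $\Psi\sim\lambda\,dz/z^2$ at $\infty$, $\lambda\neq0$, then $\E(1,\Psi)=e^{-4}\lambda^{-4}$.
\end{lemma}

\begin{proof}
On the torus $\mathbb C^\times/q^{\mathbb Z}$, write $\log y_j=2\pi i\,x_1+x_2\log q$ with $x_1,x_2\in\mathbb R/\mathbb Z$. We have $R_{\Psi^j}-R_\Gamma=\frac12(dy_j/y_j)^2$. So Proposition \ref{p:var-E} and \eqref{e:bilinear} give $d\log\E=2\,d\log q$, that is, $\E=c_1q^2$. Lifting chains to a double cover gives $\E(\langle\gamma_j^2\rangle,\Psi^j)=\E(\langle\gamma_j\rangle,\Psi^j)^2$. Hence $c_1=1$.

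For the trivial group, Proposition \ref{p:E-change} gives $\E(1,\Psi)=\lambda^{-4}\E(1,dz)$. Use the metric $|dz|^2/(1+|z|^2)^2$, of curvature $4$. Then $\sigma_{dz}(z)$ is the rotation $w\mapsto(w+z)/(1-\bar zw)$, and $\sigma_\infty$ is $w\mapsto1/w$. The disc $\sigma_{dz}(X)$ coincides with $2\sigma_\infty\D$, so $\Sigma=0$ and $\CS=0$. Finally $\|v_\infty\|=1$, and
\[
I=-\int_{\mathbb C}\frac{4\log(1+|z|^2)}{(1+|z|^2)^2}\,d^2z=-4\pi .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:paste}
As $q\to0$,
\[
\frac{\E(\Gamma_q,\Psi_q)}{\prod_j\E(\langle\gamma_j\rangle,\Psi^j)}\ \longrightarrow\ \frac{\E(1,\Psi_0)}{\prod_j\E(1,\Psi^j)} .
\]
\end{lemma}

\begin{proof}
Fix a small $a>0$, and put
\[
Y_j=\{a\leq|y_j|\leq1/a\},\qquad Y=\bigcap_jY_j,\qquad N_j=\{q/a\leq|y_j|\leq a\}.
\]
The surfaces on the left are $Y\cup\bigcup_j N_j$ and the tori $Y_j\cup N_j$. The spheres on the right are obtained by replacing each $N_j$ with the two discs complementary to $Y_j$. Use the metric $|dy_j/y_j|^2$ on $Y_j$ and $N_j$. Extend it smoothly and independently of $q$ to $Y$, and with rotational symmetry to the discs.

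On $N_j$, the Laurent expansion gives $\Psi_q/\Psi^j=1+O(a)$. On the discs, $\Psi_0/\Psi^j=1+O(a)$ is holomorphic and equals $1$ at the centers. In both cases call the quotient $f$, and join the two framings over the region by the homotopy $h\mapsto e^{it\arg f}h$. By \eqref{e:rotate}, this homotopy and the corresponding part of $I$ together contribute $-\frac1\pi\int\log f\,K\,dA$ to the logarithm of the ratio. This vanishes on $N_j$ because $K=0$, and on the discs by the mean value property.

Push all chains on the left forward to $\Gamma_q\backslash G$. What remains of the difference of the cycles is the image of a cycle in $G$. It consists of the part over $Y$, minus the parts over the $Y_j$, joined by the homotopies over the boundary circles. As $q\to0$, it converges smoothly to the corresponding cycle for the right hand side, so the integrals of $C$ over bounding chains converge modulo $\frac i2\mathbb Z$. The remaining terms of $I$ converge as well.
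\end{proof}

By Lemmas \ref{l:models} and \ref{l:paste},
\[
\E(\Gamma_q,\Psi_q)\sim e^{4g-4}q^{2g}\prod_jr_j^4(\alpha_j-\beta_j)^4 .
\]
Put $\mathcal R=\prod_{j,k}(p_k-\alpha_j)(p_k-\beta_j)$. Multiplying the derivatives of $\Psi_0/dz$ at its zeros, and then its residues $\pm r_j$ at its poles, we find
\[
\prod_k\psi_k\to\pm\frac{V(p)^2}{\mathcal R},\qquad
\prod_jr_j^2(\alpha_j-\beta_j)^2=\pm\frac{\mathcal R}{(V(\alpha)V(\beta)R)^2}.
\]
Therefore
\[
\prod_k\psi_k^2\cdot\E(\Gamma_q,\Psi_q)\,F^{24}\sim e^{4g-4}q^{2g}\,\frac{V(p)^4}{(V(\alpha)V(\beta)R)^4}.
\]
Comparison with Lemma \ref{l:asym-tau} gives $c_M=(2\pi)^{16g}e^{4-4g}$. Since Schottky space is connected, this completes the proof of Theorem \ref{t:main}. \qed

\end{document}
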